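\documentclass[10pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bS}{{\bar{\mc S}}}
\newcommand{\cS}{{\mc S^c}}

\begin{document}

\title{A Short Proof for the Vector Gaussian CEO Problem Under Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of U\u{g}ur, Estella Aguerri and Zaidi that determines the rate-distortion region of the vector Gaussian Chief Executive Officer (CEO) problem under logarithmic loss. The number of agents and the channel matrices are arbitrary, and the decoder has side information whose noise may be correlated with that of the agents. The proof does not pass through the discrete memoryless problem. The converse is one inequality, applied to the messages themselves, whose only analytic step is an integration by parts on the real line. For the direct part, we weaken the test channels as far as the constraints allow, and observe that the resulting ones satisfy the Berger-Tung conditions. This also shows that the Berger-Tung scheme needs no time-sharing here. As an application, we recover the region of the quadratic problem with determinant constraint.
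\end{abstract}

\section{Introduction}

In the vector Gaussian Chief Executive Officer (CEO) problem, $K$ agents take noisy linear measurements of a Gaussian vector $\dv X$. Each compresses its measurements separately, and a decoder estimates the source from the $K$ messages and a measurement of its own. Under quadratic distortion, the scalar problem was solved by Oohama~\cite{O05} and Prabhakaran \textit{et al.}~\cite{PTR04}. For vectors, outer bounds are given in~\cite{EU14,WC14}, and the case of a trace constraint is solved in~\cite{XW16}.

This paper is concerned with logarithmic loss. The estimate $\hat x$ is then a probability density, and the penalty is
\begin{equation*}
d(x,\hat x)=\log\frac{1}{\hat x(x)} \;.
\end{equation*}
For this criterion, Courtade and Weissman~\cite{CW14} found the rate-distortion region of discrete memoryless (DM) sources. U\u{g}ur, Estella Aguerri and Zaidi~\cite[Theorem 2]{UEZ20} found that of vector Gaussian sources in closed form. Our purpose is to prove the latter theorem more simply.

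\subsection{Main Contributions}

The proof in~\cite{UEZ20}, which is the only one we know of, has two layers. The first is a single-letter characterization with general auxiliary variables. It is imported from the DM theorem of~\cite{CW14} and carried to continuous alphabets by discretization. The DM theorem rests in turn on a single-letterization, the Berger-Tung theorem, and an analysis of the extreme points of a polyhedron followed by time-sharing. The second layer optimizes over the auxiliary variables. It quotes a matrix inequality between entropy and Fisher information, and a matrix identity between Fisher information and minimum mean square error (MMSE).

We remove the first layer, and replace the two quoted results of the second by a scalar computation. Two short arguments remain.
\begin{enumerate}
\item Lemma~\ref{lem-main} bounds the performance of an arbitrary block code. We map one real coordinate of the source to a standard normal variable by its conditional quantile transform, and integrate by parts while the observations, and hence the messages, are held fixed. The same lemma evaluates Gaussian test channels.
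\item Proposition~\ref{prop-BT} shows that, among the matrices that certify a given tuple, those of least trace satisfy the Berger-Tung conditions. No extreme points are enumerated and no time-sharing is used.
\end{enumerate}
The one coding theorem needed is that of Berger and Tung~\cite{B77,T78}, on which the earlier proof also depends. We include a proof of the Gaussian form that we use, so that the paper assumes only textbook facts about entropy and Gaussian vectors.

\subsection{Related Works}

Several ingredients are borrowed. The chain rule expansion~\eqref{eq-chain} is the usual first step of CEO converses, see~\cite{O05,CW14}. Parametrizing the bound by the MMSE matrices of the observations given the source, and noting that their cross terms vanish, is due to Ekrem and Ulukus~\cite{EU14}, and is used in~\cite{ZXYC16,UEZ20}. Our scalar bound~\eqref{eq-scalar} is a case of Stam's inequality~\cite{S59}, with the score written as a conditional expectation as in Blachman~\cite{B65}. Its proof is a one-dimensional form of the transport approach to logarithmic Sobolev inequalities of Cordero-Erausquin~\cite{CE02}. Rioul~\cite{R17} uses a similar change of variables for the entropy power inequality.

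For quadratic distortion, it is noted in~\cite{EU14} that the inner and outer bounds meet when the distortion constraint is active at the optimum, as happens for scalar sources~\cite{O05}. Proposition~\ref{prop-BT} establishes the analogous property for vector sources under logarithmic loss, using the submodularity that also underlies~\cite{CW14}. Finally, our proof of the Berger-Tung theorem adapts the likelihood encoder analyses of Yassaee \textit{et al.}~\cite{YAG13} and Song \textit{et al.}~\cite{SCP16}, and we claim no novelty for it.

\subsection{Outline and Notation}

Section~\ref{sec-model} describes the model. Section~\ref{sec-main} states and proves the theorem, with the proofs of two lemmas left to the appendices. Section~\ref{sec-app} treats the determinant constraint.

Logarithms are natural. We write $\mc K=\{1,\ldots,K\}$ and, for $\mc S\subseteq\mc K$, $\cS=\mc K\setminus\mc S$, $\bS=\{0\}\cup\cS$ and $R(\mc S)=\sum_{k\in\mc S}R_k$. A set in a subscript, as in $\dv Y_{\mc S}$ or $\dv H_{\bS}$, means that the corresponding objects are stacked in increasing order of index. The determinant of $\dv A$ is $|\dv A|$, and $\dv A^\dagger$ is its conjugate transpose. The covariance matrix of $\dv X-\E[\dv X|Y]$ is denoted by $\mmse(\dv X|Y)$. Complex Gaussian vectors are circularly symmetric, and $\varphi$ and $\Phi$ are the real standard normal density and distribution function.

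\section{Problem Formulation}\label{sec-model}

Let $\dv X\sim\mc{CN}(\dv 0,\dv\Sigma_{\dv x})$ take values in $\mathbb C^{n_x}$, and let
\begin{equation*}
\dv Y_k=\dv H_k\dv X+\dv N_k \;,\qquad k=0,1,\ldots,K \;,
\end{equation*}
where $\dv H_k\in\mathbb C^{n_k\times n_x}$ is arbitrary. The noises are centered, jointly Gaussian and independent of $\dv X$, and $\dv N_1,\ldots,\dv N_K$ are conditionally independent given $\dv N_0$. Let $\dv\Sigma_{\dv n_{\bS}}$ be the covariance matrix of $\dv N_{\bS}$, and let $\dv\Sigma_k:=\mmse(\dv N_k|\dv N_0)$ for $k\in\mc K$. Thus, given $(\dv X,\dv Y_0)$, the vectors $\dv Y_k$ are independent and Gaussian with covariances $\dv\Sigma_k$. The matrices $\dv\Sigma_{\dv x}$, $\dv\Sigma_{\dv n_{\bS}}$ and $\dv\Sigma_k$, whose inverses appear in the statement of the theorem, are nonsingular.

We draw $n$ independent copies of these vectors. Agent $k\in\mc K$ sees $\dv Y_k^n$, and the CEO sees $\dv Y_0^n$.

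\begin{definition}
A code of blocklength $n$ consists of messages $J_k=\phi_k(\dv Y_k^n)\in\{1,\ldots,M_k\}$, $k\in\mc K$, and a decoder that assigns to $(J_{\mc K},\dv Y_0^n)$ a probability density $q(\cdot|J_{\mc K},\dv Y_0^n)$ on $\mathbb C^{n\times n_x}$.
\end{definition}

\begin{definition}
A tuple $(R_1,\ldots,R_K,D)$ is achievable if some code satisfies
\begin{equation*}
R_k\geq\frac1n\log M_k \quad (k\in\mc K) \;,\qquad D\geq\frac1n\,\E\log\frac{1}{q(\dv X^n|J_{\mc K},\dv Y_0^n)} \;.
\end{equation*}
The rate-distortion region $\mc{RD}^\star$ is, as usual, the closure of the set of achievable tuples.
\end{definition}

The letter-wise loss $\frac1n\sum_i d(\dv x_i,\hat x_i)$ corresponds to product densities $q$. We prove the converse for all $q$ and the direct part with product $q$, so both conventions are covered. We also allow $D<0$; the statement in~\cite{UEZ20} is the part with $D\geq0$.

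\section{Main Results}\label{sec-main}

\subsection{Rate-Distortion Region}

Call $\dv\Omega=(\dv\Omega_1,\ldots,\dv\Omega_K)$ \textit{admissible} if $\dv 0\preceq\dv\Omega_k\preceq\dv\Sigma_k^{-1}$ for all $k$. Equivalently, the matrices $\dv\Lambda_k:=\dv\Sigma_k-\dv\Sigma_k\dv\Omega_k\dv\Sigma_k$ satisfy $\dv 0\preceq\dv\Lambda_k\preceq\dv\Sigma_k$. Let $\dv\Lambda_{\bS}$ denote the block-diagonal matrix $\mathrm{diag}(\dv 0_{n_0\times n_0},\{\dv\Lambda_k\}_{k\in\cS})$, and set
\begin{align*}
\dv F(\mc S)&:=\dv\Sigma_{\dv x}^{-1}+\dv H_{\bS}^\dagger\dv\Sigma_{\dv n_{\bS}}^{-1}\big(\dv I-\dv\Lambda_{\bS}\dv\Sigma_{\dv n_{\bS}}^{-1}\big)\dv H_{\bS} \;,\\
f_{\dv\Omega}(\mc S)&:=\sum_{k\in\mc S}\log\frac{1}{|\dv I-\dv\Omega_k\dv\Sigma_k|}+\log\big|(\pi e)\dv F(\mc S)^{-1}\big| \;.
\end{align*}
Since $\dv\Lambda_{\bS}\preceq\mmse(\dv N_{\bS}|\dv N_0)\preceq\dv\Sigma_{\dv n_{\bS}}$, we have $\dv F(\mc S)\succeq\dv\Sigma_{\dv x}^{-1}$. Hence $\dv\Omega\mapsto f_{\dv\Omega}(\mc S)$ is a continuous map from the compact admissible set to $(-\infty,+\infty]$.

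\begin{theorem}[{\cite[Theorem 2]{UEZ20}}]\label{thm-main}
The region $\mc{RD}^\star$ consists of the tuples $(R_1,\ldots,R_K,D)$ with non-negative rates for which some admissible $\dv\Omega$ satisfies
\begin{equation}\label{eq-region}
D+R(\mc S)\geq f_{\dv\Omega}(\mc S)\qquad\text{for all }\mc S\subseteq\mc K \;.
\end{equation}
\end{theorem}

To an admissible $\dv\Omega$ with all $\dv\Lambda_k$ nonsingular we attach the Gaussian test channels
\begin{equation}\label{eq-test}
\dv U_k=\big(\dv\Lambda_k^{-1}-\dv\Sigma_k^{-1}\big)^{1/2}\,\dv Y_k+\dv Z_k \;,\qquad k\in\mc K \;,
\end{equation}
where the $\dv Z_k\sim\mc{CN}(\dv 0,\dv I)$ are independent of each other and of the source and observations. Precision matrices add, so $\mmse(\dv Y_k|\dv X,\dv Y_0,\dv U_k)=\dv\Lambda_k$. Both halves of the theorem use the following lemma.

\begin{lemma}\label{lem-main}
For $k\in\mc K$, let $J_k$ be a function of $\dv Y_k^n$ and of independent randomness private to agent $k$, with $I(\dv Y_k^n;J_k)<\infty$. Then the matrices
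\begin{equation}\label{eq-lambda}
\dv\Lambda_k=\frac1n\sum_{i=1}^n\mmse(\dv Y_{k,i}|\dv X^n,\dv Y_0^n,J_k)
\end{equation}
define an admissible $\dv\Omega$, and for all $\mc S\subseteq\mc K$,
\begin{equation}\label{eq-main}
h(\dv X^n|J_{\mc K},\dv Y_0^n)+I(\dv Y_{\mc S}^n;J_{\mc S}|J_{\cS},\dv Y_0^n)\geq nf_{\dv\Omega}(\mc S) \;.
\end{equation}
Equality holds if $n=1$ and $J_k=\dv U_k$ is given by~\eqref{eq-test}.
\end{lemma}

\begin{proof}
See Appendix~\ref{app-main}.
\end{proof}

\begin{proof}[Proof of the converse of Theorem~\ref{thm-main}]
Suppose that a code achieves $(R_1,\ldots,R_K,D)$. Relative entropy is non-negative, so $nD\geq h(\dv X^n|J_{\mc K},\dv Y_0^n)$. Also, $nR(\mc S)\geq H(J_{\mc S})\geq I(\dv Y_{\mc S}^n;J_{\mc S}|J_{\cS},\dv Y_0^n)$. Adding the two and applying Lemma~\ref{lem-main} gives~\eqref{eq-region}. For a limit of achievable tuples, take a convergent subsequence of the corresponding $\dv\Omega$.
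\end{proof}

\subsection{Gaussian Test Channels Without Time-Sharing Exhaust the Berger-Tung Region}

We now turn~\eqref{eq-region} into the Berger-Tung conditions by changing $\dv\Omega$.

\begin{proposition}\label{prop-BT}
Let $R_1,\ldots,R_K\geq0$ and $D$ satisfy~\eqref{eq-region} for some admissible $\dv\Omega$. Then there are test channels of the form~\eqref{eq-test} such that $D\geq h(\dv X|\dv U_{\mc K},\dv Y_0)$ and
\begin{equation}\label{eq-BT}
R(\mc S)\geq I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\cS},\dv Y_0)\qquad\text{for all }\mc S\subseteq\mc K \;.
\end{equation}
\end{proposition}

\begin{proof}
The admissible $\dv\Omega$ that satisfy~\eqref{eq-region} form a compact set. Choose one that minimizes $\sum_k\tr\,\dv\Omega_k$, and write $f=f_{\dv\Omega}$. As $f(\mc K)<\infty$, the $\dv\Lambda_k$ are nonsingular and~\eqref{eq-test} is defined. By the equality case of Lemma~\ref{lem-main}, $h(\dv X|\dv U_{\mc K},\dv Y_0)=f(\emptyset)\leq D$ and
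\begin{equation}\label{eq-difference}
f(\mc S)-f(\emptyset)=I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\cS},\dv Y_0)=h(\dv U_{\mc K}|\dv Y_0)-h(\dv U_{\cS}|\dv Y_0)-\sum_{k\in\mc S}h(\dv Z_k) \;.
\end{equation}
Entropy is submodular, hence so is the slack $s(\mc S):=D+R(\mc S)-f(\mc S)\geq0$. Call $\mc S$ \textit{tight} if $s(\mc S)=0$. From $s(\mc S\cap\mc T)+s(\mc S\cup\mc T)\leq s(\mc S)+s(\mc T)$, an intersection of tight sets is tight.

If $k$ belongs to every tight set, then $\dv\Omega_k=\dv 0$. Indeed, multiply $\dv\Omega_k$ by a factor slightly less than one. This does not increase $f(\mc S)$ when $k\in\mc S$, and all other constraints have positive slack. So~\eqref{eq-region} is preserved, while the trace decreases unless $\dv\Omega_k=\dv 0$.

Note that $\dv\Omega_k=\dv 0$ makes $\dv U_k=\dv Z_k$ pure noise. If no set is tight, this holds for every $k$, and~\eqref{eq-BT} is trivial. Otherwise, let $\mc T$ be the smallest tight set. Any $k\in\mc T$ has $\dv U_k=\dv Z_k$, so $f(\mc T\setminus\{k\})=f(\mc T)$ by~\eqref{eq-difference}. Then $s(\mc T\setminus\{k\})=-R_k\leq0$, contrary to the minimality of $\mc T$. Therefore $\mc T=\emptyset$, i.e., $D=f(\emptyset)$. By~\eqref{eq-difference}, the constraints~\eqref{eq-region} are now exactly~\eqref{eq-BT}.
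\end{proof}

The next lemma is the Berger-Tung theorem, stated without reference to a distortion measure.

\begin{lemma}\label{lem-BT}
Let the test channels~\eqref{eq-test} satisfy~\eqref{eq-BT}, and let $\epsilon>0$. Let $\mc G_n$ be measurable sets such that $n$ independent copies of $(\dv X,\dv Y_0,\dv U_{\mc K})$ lie in $\mc G_n$ with probability tending to one. Then there are encoders with $\frac1n\log M_k\to R_k+4\epsilon$, and functions $\hat{\dv U}_{\mc K}^n$ of $(J_{\mc K},\dv Y_0^n)$, such that
\begin{equation*}
\delta_n:=\Pr\big\{(\dv X^n,\dv Y_0^n,\hat{\dv U}_{\mc K}^n)\notin\mc G_n\big\}\to0 \;.
\end{equation*}
\end{lemma}

\begin{proof}
See Appendix~\ref{app-BT}.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{thm-main}]
Take the test channels of Proposition~\ref{prop-BT}. By the law of large numbers, Lemma~\ref{lem-BT} applies to the sets $\mc G_n$ defined by $-\frac1n\sum_i\log p(\dv x_i|\dv u_{\mc K,i},\dv y_{0,i})\leq D+\epsilon$. For letter $i$, let the CEO output the density
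\begin{equation*}
\hat x_i(\cdot)=e^{-\epsilon}\,p(\cdot|\hat{\dv U}_{\mc K,i},\dv Y_{0,i})+(1-e^{-\epsilon})\,p_{\dv X}(\cdot) \;.
\end{equation*}
On $\mc G_n$, the first term makes the average loss at most $D+2\epsilon$. In all cases, the second makes it at most $B_n:=-\log(1-e^{-\epsilon})-\frac1n\sum_i\log p_{\dv X}(\dv X_i)$, and $\sup_n\E B_n^2<\infty$. The expected loss is thus at most $(1-\delta_n)(D+2\epsilon)+(\delta_n\E B_n^2)^{1/2}$. Let $n\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{remark}
In~\cite[Proposition 1]{UEZ20}, the Berger-Tung region is exhausted by Gaussian test channels together with a time-sharing variable. Proposition~\ref{prop-BT} shows that this variable can be dropped, because the test channels may be adapted to the target tuple.
\end{remark}

\section{Application: Quadratic Vector Gaussian CEO Problem with Determinant Constraint}\label{sec-app}

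Suppose now that the CEO outputs vectors $\hat{\dv X}_i$, and that the error matrix $\dv D^{(n)}=\frac1n\sum_i\E[(\dv X_i-\hat{\dv X}_i)(\dv X_i-\hat{\dv X}_i)^\dagger]$ must satisfy $|\dv D^{(n)}|\leq D$. Let $\mc{RD}^{\det}$ be the closure of the set of tuples achievable in this sense.

\begin{corollary}[{\cite[Theorem 3]{UEZ20}}]
A tuple $(R_1,\ldots,R_K,D)$ lies in $\mc{RD}^{\det}$ if and only if $D>0$ and $(R_1,\ldots,R_K,\log((\pi e)^{n_x}D))\in\mc{RD}^\star$.
\end{corollary}

\begin{proof}
Every code has $\dv D^{(n)}\succeq\mmse(\dv X|\dv Y_0,\dv Y_{\mc K})\succ\dv 0$, and the soft estimates $\mc{CN}(\hat{\dv X}_i,\dv D^{(n)})$ have expected average loss $\log|(\pi e)\dv D^{(n)}|$. This proves necessity.

For sufficiency, Theorem~\ref{thm-main} and Proposition~\ref{prop-BT} give test channels that satisfy~\eqref{eq-BT} and $|\dv C|\leq D$, where $\dv C=\mmse(\dv X|\dv U_{\mc K},\dv Y_0)$. Put $\dv m_i=\E[\dv X|\dv u_{\mc K,i},\dv y_{0,i}]$, and apply Lemma~\ref{lem-BT} to the sets defined by
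\begin{equation*}
\frac1n\sum_i(\dv x_i-\dv m_i)(\dv x_i-\dv m_i)^\dagger\preceq\dv C+\epsilon\dv I \;,\qquad \frac1n\sum_i\|\dv m_i\|^2\leq\tr\,\dv\Sigma_{\dv x} \;.
\end{equation*}
The CEO computes the $\dv m_i$ from $(\hat{\dv U}_{\mc K}^n,\dv Y_0^n)$. It outputs them if the second condition holds, and outputs zero otherwise. The average squared error then has bounded second moment, so the complement of $\mc G_n$ contributes $O(\sqrt{\delta_n})$. Hence $\dv D^{(n)}\preceq\dv C+2\epsilon\dv I$ for large $n$, and we let $\epsilon\to0$.
\end{proof}

\appendices

\section{Proof of Lemma~\ref{lem-main}}\label{app-main}

Conditioning reduces the MMSE, so $\dv 0\preceq\dv\Lambda_k\preceq\dv\Sigma_k$. The pairs $(\dv Y_k^n,J_k)$ are independent given $(\dv X^n,\dv Y_0^n)$, and $J_{\mc S}$ is generated from $\dv Y_{\mc S}^n$ alone. Hence the mutual information in~\eqref{eq-main} equals $I(\dv X^n,\dv Y_{\mc S}^n;J_{\mc S}|J_{\cS},\dv Y_0^n)$, and by the chain rule the left side of~\eqref{eq-main} is
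\begin{equation}\label{eq-chain}
\sum_{k\in\mc S}I(\dv Y_k^n;J_k|\dv X^n,\dv Y_0^n)+h(\dv X^n|J_{\cS},\dv Y_0^n) \;.
\end{equation}
The Gaussian maximum entropy bound and the concavity of $\log|\cdot|$ give $h(\dv Y_k^n|\dv X^n,\dv Y_0^n,J_k)\leq n\log|(\pi e)\dv\Lambda_k|$. Thus,
\begin{equation}\label{eq-noise}
I(\dv Y_k^n;J_k|\dv X^n,\dv Y_0^n)\geq n\log\frac{|\dv\Sigma_k|}{|\dv\Lambda_k|}=n\log\frac1{|\dv I-\dv\Omega_k\dv\Sigma_k|} \;.
\end{equation}
Fix $\mc S$, and abbreviate $\dv H=\dv H_{\bS}$, $\dv\Sigma=\dv\Sigma_{\dv n_{\bS}}$ and $\dv F=\dv F(\mc S)$. It remains to prove
\begin{equation}\label{eq-source}
h(\dv X^n|J_{\cS},\dv Y_0^n)\geq n\log|(\pi e)\dv F^{-1}| \;.
\end{equation}

\textit{1) The matrix $\dv F$ is a covariance.} Define
\begin{equation*}
\dv V_i:=\dv\Sigma_{\dv x}^{-1}\dv X_i-\dv H^\dagger\dv\Sigma^{-1}(\dv Y_{\bS,i}-\dv H\dv X_i) \;,\qquad \bar{\dv V}_i:=\E[\dv V_i|\dv X^n,\dv Y_0^n,J_{\cS}] \;.
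\end{equation*}
The two terms of $\dv V_i$ are independent, so its covariance is $\dv\Sigma_{\dv x}^{-1}+\dv H^\dagger\dv\Sigma^{-1}\dv H$. The residual $\dv V_i-\bar{\dv V}_i$ is $-\dv H^\dagger\dv\Sigma^{-1}$ times the error in estimating $\dv Y_{\bS,i}$ from $(\dv X^n,\dv Y_0^n,J_{\cS})$. Given these variables, $\dv Y_{0,i}$ is known, and the $\dv Y_{k,i}$, $k\in\cS$, are independent, each having its conditional law given $(\dv X^n,\dv Y_0^n,J_k)$. The covariance of this error, averaged over $i$, is therefore $\dv\Lambda_{\bS}$. By orthogonality,
\begin{equation}\label{eq-cov}
\frac1n\sum_{i=1}^n\E[\bar{\dv V}_i\bar{\dv V}_i^\dagger]=\dv\Sigma_{\dv x}^{-1}+\dv H^\dagger\dv\Sigma^{-1}\dv H-\dv H^\dagger\dv\Sigma^{-1}\dv\Lambda_{\bS}\dv\Sigma^{-1}\dv H=\dv F \;.
\end{equation}

\textit{2) One real coordinate.} Let $\dv e_1,\ldots,\dv e_{n_x}$ be orthonormal eigenvectors of $\dv F$, with eigenvalues $\lambda_1,\ldots,\lambda_{n_x}$. Use the real and imaginary parts of the $\dv e_j^\dagger\dv X_i$ as coordinates of $\dv X^n$. Let $\xi$ be one of them, and let $v$ and $\bar v$ be the same coordinate of $\dv V^n$ and $\bar{\dv V}^n$. Let $C_\xi$ consist of $(J_{\cS},\dv Y_0^n)$ and all the other coordinates of $\dv X^n$.

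Up to a constant, minus the logarithm of the density of $(\dv X^n,\dv Y_{\bS}^n)$ is
\begin{equation*}
\sum_i\Big(\dv X_i^\dagger\dv\Sigma_{\dv x}^{-1}\dv X_i+(\dv Y_{\bS,i}-\dv H\dv X_i)^\dagger\dv\Sigma^{-1}(\dv Y_{\bS,i}-\dv H\dv X_i)\Big) \;,
\end{equation*}
a quadratic in $\xi$ with derivative $2v$. Moreover, $J_{\cS}$ is independent of $\dv X^n$ given $\dv Y_{\bS}^n$. So, given $(C_\xi,\dv Y_{\bS}^n)$,
\begin{equation}\label{eq-gauss}
\xi\sim\mc N(\mu,\sigma^2) \;,\qquad 2v=(\xi-\mu)/\sigma^2 \;,
\end{equation}
with $\sigma$ constant and $\mu$ a function of the conditioning. The density $p$ of $\xi$ given $C_\xi$ alone is a mixture of these Gaussians, and so is positive, bounded and continuous. Set
\begin{equation*}
T(t):=\Phi^{-1}\Big(\int_{-\infty}^tp(s)\,ds\Big) \;.
\end{equation*}
For each value of $C_\xi$, the map $T$ is increasing and continuously differentiable, $T(\xi)$ is standard normal, and $p=\varphi(T)\,T'$. Taking logarithms in the last identity gives
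\begin{align}
\tfrac12\log(2\pi e)-h(\xi|C_\xi)=\E\log T'(\xi)
&\stackrel{(a)}{\leq}\log\E\,T'(\xi)\stackrel{(b)}{=}\log\E[2v\,T(\xi)]\nonumber\\
&\stackrel{(c)}{=}\log\E[2\bar v\,T(\xi)]\stackrel{(d)}{\leq}\tfrac12\log\big(4\,\E\bar v^2\big) \;,\label{eq-scalar}
\end{align}
where $(a)$ is Jensen's inequality; $(b)$ is integration by parts under the Gaussian law~\eqref{eq-gauss};\footnote{No growth condition is needed. If $g$ is the $\mc N(\mu,\sigma^2)$ density, then, since $T'\geq0$, Tonelli's theorem on each side of $\mu$ gives $\int T'g=-\int(T-T(\mu))\,g'$. The constant $T(\mu)$ contributes zero, and $vT(\xi)$ is integrable because both factors are square integrable.} $(c)$ holds because $T(\xi)$ is a function of $(\dv X^n,\dv Y_0^n,J_{\cS})$; and $(d)$ is the Cauchy-Schwarz inequality with $\E\,T(\xi)^2=1$.

\textit{3) Summing over coordinates.} By~\eqref{eq-cov}, the average of $2\,\E\bar v^2$ over the $2n$ coordinates that belong to $\dv e_j$ is $\lambda_j$. Since conditioning reduces entropy, the chain rule, \eqref{eq-scalar} and Jensen's inequality yield
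\begin{equation*}
h(\dv X^n|J_{\cS},\dv Y_0^n)\geq\sum_\xi h(\xi|C_\xi)\geq\sum_\xi\frac12\log\frac{\pi e}{2\,\E\bar v^2}\geq n\sum_{j=1}^{n_x}\log\frac{\pi e}{\lambda_j} \;,
\end{equation*}
which is~\eqref{eq-source}.

\textit{4) Equality.} Let $n=1$ and $J_k=\dv U_k$. All variables are jointly Gaussian, so~\eqref{eq-noise} is an equality. Let $\tilde{\dv X}=\dv X-\E[\dv X|\dv U_{\cS},\dv Y_0]$ have covariance $\dv C$. From its definition, $\dv V$ satisfies $\E[\dv V\dv X^\dagger]=\dv I$ and $\E[\dv V\dv Y_{\bS}^\dagger]=\dv H^\dagger-\dv H^\dagger=\dv 0$. It is thus orthogonal to $(\dv U_{\cS},\dv Y_0)$, and its projection on $(\tilde{\dv X},\dv U_{\cS},\dv Y_0)$ is $\bar{\dv V}=\dv C^{-1}\tilde{\dv X}$. Now~\eqref{eq-cov} reads $\dv F=\dv C^{-1}$, so~\eqref{eq-source} is an equality too. \qed

\section{Proof of Lemma~\ref{lem-BT}}\label{app-BT}

Here $p$ denotes the $n$-fold product densities induced by~\eqref{eq-test}. Put $I_k=I(\dv Y_k;\dv U_k)$, $L_k=\lceil e^{n(I_k+2\epsilon)}\rceil$ and $M_k=\lceil e^{n(R_k+4\epsilon)}\rceil$.

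\textit{1) The code.} For each $k$, independently draw words $\dv u_k(1),\ldots,\dv u_k(L_k)$ from the law of $\dv U_k^n$, and give them independent uniform labels in $\{1,\ldots,M_k\}$. Agent $k$ picks an index $\ell_k$ with probability proportional to $w_k(m):=p(\dv u_k(m)|\dv Y_k^n)/p(\dv u_k(m))$, and sends its label. The CEO calls $m=(m_1,\ldots,m_K)$ a \textit{candidate} if its labels are those received and, for all nonempty $\mc S$,
\begin{equation}\label{eq-candidate}
\frac{p(\dv u_{\mc S}(m)|\dv u_{\cS}(m),\dv Y_0^n)}{\prod_{k\in\mc S}p(\dv u_k(m_k))}\geq e^{n\epsilon}\prod_{k\in\mc S}\frac{L_k}{M_k} \;.
\end{equation}
It takes as $\hat{\dv U}_{\mc K}^n$ the words of the first candidate, or zero if there is none. Let $\mc E$ be the event that $\ell=(\ell_1,\ldots,\ell_K)$ is the only candidate, that $(\dv X^n,\dv Y_0^n,\dv u_{\mc K}(\ell))\in\mc G_n$, and that $w_k(\ell_k)\leq e^{-n\epsilon}L_k$ for all $k$. Writing $P$ for the law of this experiment, it suffices to show $P(\mc E)\to1$. The words, the labels and the agents' random seeds are independent of the source and observations, and can then be fixed without lowering this probability.

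\textit{2) An auxiliary law.} Under $Q$, let the $\ell_k$ be independent and uniform, let $\dv u_k(\ell_k)$ be the output of the test channel with input $\dv Y_k^n$, and draw the other words and all labels as before. We claim that $Q(\mc E)\to1$.

The selected words are now i.i.d.\ jointly with the source and observations, so the condition on $\mc G_n$ holds with probability tending to one. By the law of large numbers, $\frac1n\log w_k(\ell_k)\to I_k$. Likewise, at $m=\ell$, the normalized logarithm of the left side of~\eqref{eq-candidate} tends to
\begin{equation*}
\sum_{k\in\mc S}h(\dv U_k)-h(\dv U_{\mc S}|\dv U_{\cS},\dv Y_0)=\sum_{k\in\mc S}I_k-I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\cS},\dv Y_0)\geq\sum_{k\in\mc S}(I_k-R_k) \;,
\end{equation*}
which exceeds the corresponding limit for the right side by at least $\epsilon$.

It remains to exclude other candidates. Given $\ell$, at most $\prod_{k\in\mc S}L_k$ tuples differ from it exactly on a nonempty set $\mc S$. For each, the left side of~\eqref{eq-candidate} has mean one, so by Markov's inequality the test is passed with probability at most $e^{-n\epsilon}\prod_{k\in\mc S}(M_k/L_k)$. Independently, the labels match with probability $\prod_{k\in\mc S}M_k^{-1}$. Another candidate thus exists with probability at most $2^Ke^{-n\epsilon}$, and the claim follows.

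\textit{3) Change of measure.} Comparing the two joint densities gives $W:=dQ/dP=\prod_k\big(L_k^{-1}\sum_mw_k(m)\big)$. On $\mc E$, the term $m=\ell_k$ contributes at most $e^{-n\epsilon}$ to the $k$-th factor. Under $Q$, given $\ell$ and the observations, all other weights are independent with mean one. Hence $\E_Q[W1_{\mc E}]\leq(1+e^{-n\epsilon})^K$, and by the Cauchy-Schwarz inequality,
\begin{equation*}
Q(\mc E)^2\leq\E_Q[W1_{\mc E}]\;\E_Q[W^{-1}1_{\mc E}]\leq(1+e^{-n\epsilon})^KP(\mc E) \;.
\end{equation*}
Therefore $P(\mc E)\to1$. \qed

\end{document}
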